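\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sD}{{\mathfrak D}}
\newcommand{\sH}{{\mathfrak H}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\comp}{{\mathrm{comp}}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
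\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The third Green identity inside the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abstract third Green identity of Behrndt, Derkach, Gesztesy, and Mitrea for the self-adjoint coupling $A$ of two symmetric operators applies exactly on the resolvent set of $A$. We extend it into the spectrum. In weighted spaces it is equivalent to an a priori estimate, and it holds at almost every energy under a sharp Hilbert--Schmidt condition on the boundary maps. For Schr\"odinger operators on arbitrary Riemannian manifolds it holds outside a Lebesgue null set of real energies. This is optimal: every null set consists of exceptional energies for some smooth potential on $\bbR^n$, $n\geq2$, and the potential can be taken bounded if $n\geq3$ and the set is bounded. For potentials of size $O(|x|^{-2})$ only the eigenvalues are exceptional, and this is false for every slower rate of decay.
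\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This paper is concerned with the following question: {\it At which energies can the square integrable solutions of a Schr\"odinger equation on an unbounded domain be recovered from their Cauchy data by Green's formula?}

Let $L=-\Delta+V$ act on a Riemannian manifold $M$ which a compact Lipschitz hypersurface $\cC$ divides into $\Omega_+$ and $\Omega_-$. The formula in question is the third Green identity
\begin{equation}\label{1.1}
f=\cG(T-z)f+\cD[\Gamma_0f]-\cS[\Gamma_1f].
\end{equation}
Here $T$ acts as $L$ on each side of $\cC$, the brackets are the jumps of the Dirichlet and Neumann data, $\cG$ is a fundamental solution of $L-z$, and $\cS$, $\cD$ are its single and double layer potentials. For compactly supported $f$ the behavior of $\cG$ at infinity is irrelevant; see \cite[Theorem~6.10]{Mc00}, and \cite{Ma56} for the existence of fundamental solutions on open manifolds. For general $f\in L^2(M)$, a single $\cG$ has to be compatible with all solutions that are square integrable near infinity.

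Behrndt, Derkach, Gesztesy, and Mitrea \cite[Theorem~4.5]{BDGM} proved \eqref{1.1} for the self-adjoint coupling $A$ of two abstract quasi boundary triples. They take $z=0$ and assume that the dual operator of $A$ has a bounded left inverse. This assumption is equivalent to $0\in\rho(A)$ (cf.\ Remark~\ref{r3.5}), so their theorem does not reach even the Helmholtz equation in $\bbR^n$ with $z\geq0$. Their application is to compact manifolds with $V\geq0$, $V\not\equiv0$, and they leave exterior domains and noncompact manifolds open.

Other general forms of \eqref{1.1} rest on coercivity, as in Barton's variational theory \cite{Ba17} and in \cite{CHRT}, or on a specific structure at infinity. Examples of the second kind are \cite{MN04} for cylindrical ends, \cite{Cl26} for the Helmholtz equation with rough interfaces, and \cite{MPS}, \cite{MP}, where layer operators are continued to the spectrum by a limiting absorption principle. That principle is sufficient for \eqref{1.1}, and we use the classical almost everywhere version of it \cite{BE67}, \cite{Ya92}. It is not necessary: it fails for $-\Delta$ in $\bbR^2$ at $z=0$ (see \cite{BC} on such virtual levels), where \eqref{1.1} holds. Consequently, examples in which limiting absorption fails do not decide the question above.

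The best answer one could hope for is that \eqref{1.1} holds at every $z$ that is not an eigenvalue of $A$. We show that this is false, and determine how much of it is true.
\\[1mm]
$(i)$ In the abstract coupling model, \eqref{1.1} holds in weighted spaces if and only if one a priori estimate holds. This is the case for almost every real $z$ if the boundary maps are Hilbert--Schmidt on spectral subspaces of bounded energy (Theorem~\ref{t3.4}). No weaker condition on singular values suffices (Theorem~\ref{t3.6}).
\\[1mm]
$(ii)$ On every Riemannian manifold, for every real $V\in L^\infty_\loc$ and every self-adjoint realization $A$ of $L$, the identity holds outside a set $\Sigma(A)\subset\bbR$ of Lebesgue measure zero which does not depend on $\cC$ (Theorem~\ref{t4.4}).
\\[1mm]
$(iii)$ On $\bbR^n$, $n\geq2$, one has $\Sigma(A)=\sigma_p(A)$ if $V=O(|x|^{-2})$, and this rate of decay is optimal (Theorems~\ref{t5.1} and \ref{t5.2}).
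\\[1mm]
$(iv)$ Every null set $N\subset\bbR$ is contained in $\Sigma(A)$ for some smooth $V$ on $\bbR^n$, $n\geq2$. If $n\geq3$ and $N$ is bounded, $V$ can be taken bounded (Theorem~\ref{t6.1}).
\smallskip

Section~\ref{s2} fixes the coupling model, and Sections~\ref{s3}--\ref{s6} prove $(i)$--$(iv)$ in this order.

We end with some notation. Hilbert spaces are complex and separable, and scalar products are linear in the second argument. Dual pairings that extend a scalar product are written $\langle\cdot,\cdot\rangle$, and $\cB(\cdot,\cdot)$ denotes spaces of bounded operators. The resolvent set, spectrum, set of eigenvalues, and spectral measure of a self-adjoint operator $A$ are $\rho(A)$, $\sigma(A)$, $\sigma_p(A)$, and $E_A$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{Quasi Boundary Triples and their Coupling}\label{s2}

The material of this section is taken from \cite{BL07} and \cite{BDGM}.

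Let $S_\pm$ be densely defined closed symmetric operators in $\sH_\pm$, and let $T_\pm$ be operators with closure $S_\pm^*$. A {\it quasi boundary triple} $\{\cH,\Gamma_0^\pm,\Gamma_1^\pm\}$ for $T_\pm$ consists of a Hilbert space $\cH$ and linear maps $\Gamma_j^\pm:\dom(T_\pm)\to\cH$ such that $(\Gamma_0^\pm,\Gamma_1^\pm)^\top$ has dense range in $\cH^2$, the operator $T_\pm\upharpoonright\ker(\Gamma_0^\pm)$ is self-adjoint, and
\begin{equation}\label{2.1}
(T_\pm f,g)-(f,T_\pm g)=(\Gamma_1^\pm f,\Gamma_0^\pm g)-(\Gamma_0^\pm f,\Gamma_1^\pm g),\quad f,g\in\dom(T_\pm).
\end{equation}
Given two such triples, put $\sH=\sH_+\oplus\sH_-$, $T=T_+\oplus T_-$, and
\[
[\Gamma_0f]=\Gamma_0^+f_+-\Gamma_0^-f_-,\quad[\Gamma_1f]=\Gamma_1^+f_++\Gamma_1^-f_-,\quad f=(f_+,f_-)^\top\in\dom(T).
\]
Their {\it coupling} $A$ is the restriction of $T$ to those $f$ for which both jumps vanish.

\begin{hypothesis}\label{h2.1}
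The coupling $A$ is self-adjoint in $\sH$.
\end{hypothesis}

Let $\sH_2\hookrightarrow\sH\hookrightarrow\sH_{-2}$ be the Gelfand triple in which $\sH_2=\dom(A)$ carries the graph norm. Define $\cA\in\cB(\sH,\sH_{-2})$ by $\langle\cA f,g\rangle=(f,Ag)$. Since $A=A^*$, one has $\cA f\in\sH$ if and only if $f\in\dom(A)$, and then $\cA f=Af$. The maps $\Upsilon_jg=\Gamma_j^+g_+$, $j=0,1$, belong to $\cB(\sH_2,\cH)$ by \cite[Lemma~4.2]{BDGM}. We write $\Upsilon=(\Upsilon_0,\Upsilon_1)^\top$, and $\Upsilon_j^*\in\cB(\cH,\sH_{-2})$ for the dual maps. Adding the two identities \eqref{2.1} with $g\in\dom(A)$ gives
\begin{equation}\label{2.2}
\cA f=Tf+\Upsilon_1^*[\Gamma_0f]-\Upsilon_0^*[\Gamma_1f],\quad f\in\dom(T).
\end{equation}

\section{The Third Green Identity in Weighted Spaces}\label{s3}

In this section we replace the bounded left inverse of \cite{BDGM} by a fundamental solution acting between weighted spaces. Up to and including Lemma~\ref{l3.3}, $A$ may be any self-adjoint operator in $\sH$, with $\sH_{\pm2}$ and $\cA$ as above.

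A {\it weight} is a bounded, injective, self-adjoint operator $W$ in $\sH$. Let $\sY=\ran(W)$ with the norm $\|W^{-1}y\|$, and let $\sY^*$ be the completion of $\sH$ in the norm $\|Wf\|$. Then $W$ extends to a unitary map of $\sY^*$ onto $\sH$, and $\langle f,y\rangle=(Wf,W^{-1}y)$ pairs $\sY^*$ with $\sY$. Let $\sX$ be the space of all $h\in\sH_{-2}$ such that
\[
|\langle h,g\rangle|\leq C\big(\|Wg\|^2+\|WAg\|^2\big)^{1/2},\quad g\in\dom(A),
\]
normed by the least such $C$. By the Riesz representation theorem, applied to the closure of $\{(Wg,WAg)\}$ in $\sH^2$, the map
\begin{equation}\label{3.1}
\sY^2\ni(y_0,y_1)\mapsto y_0+(\cA-z)y_1\in\sX
\end{equation}
is bounded and has a bounded right inverse for $z=0$, and hence for all $z\in\bbC$. For $W=I$ one has $\sY=\sY^*=\sH$ and $\sX=\sH_{-2}$.

\begin{definition}\label{d3.1}
A {\em fundamental solution} at $z\in\bbC$ is an operator $\cG\in\cB(\sX,\sY^*)$ such that
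\begin{align}
&\cG(\cA-z)f=f\quad\text{if }f\in\sH,\ (\cA-z)f\in\sX,\label{3.2}\\
&\langle\cG h,(A-\ol z)g\rangle=\langle h,g\rangle\quad\text{if }h\in\sX,\ g\in\dom(A),\ (A-\ol z)g\in\sY.\label{3.3}
\end{align}
\end{definition}

Condition \eqref{3.3} says that $u=\cG h$ is a weak solution of $(\cA-z)u=h$.

\begin{lemma}\label{l3.2}
A fundamental solution at $z$ exists if and only if, for some $C$,
\begin{equation}\label{3.4}
\|Wu\|\leq C\|W^{-1}(A-z)u\|\quad\text{for all }u\in\dom(A)\text{ with }(A-z)u\in\sY.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sY\hookrightarrow\sX$, \eqref{3.2} implies \eqref{3.4}. If $z\notin\bbR$, then $(\cA-z)^{-1}$ is a fundamental solution. So let $z$ be real and assume \eqref{3.4}. Then
\[
B:W^{-1}(A-z)u\mapsto Wu
\]
is a well-defined bounded operator on a subspace of $\sH$. It is symmetric, because $(W^{-1}(A-z)u,Wv)=((A-z)u,v)$. Extend $B$ by continuity to the closure of its domain, and let $P$ be the orthogonal projection onto this closure. Since $PBP$ is self-adjoint,
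\[
\wti B=BP+(BP)^*-PBP
\]
is a bounded self-adjoint extension of $B$ to $\sH$ (such extensions go back to Krein \cite{Kr47}). The operator $G_0=W^{-1}\wti BW^{-1}\in\cB(\sY,\sY^*)$ satisfies $G_0(A-z)u=u$ for all $u$ as in \eqref{3.4}. Put
\[
\cG\big(y_0+(\cA-z)y_1\big)=G_0y_0+y_1,\quad y_0,y_1\in\sY.
\]
Suppose that $y_0+(\cA-z)y_1=(\cA-z)f$ with $f\in\sH$. Then $u=f-y_1$ lies in $\dom(A)$ and $(A-z)u=y_0$, so $G_0y_0+y_1=f$. For $f=0$ this shows that $\cG$ is well defined, and for general $f$ it is \eqref{3.2}. The operator $\cG$ is bounded because \eqref{3.1} has a bounded right inverse. Finally, for $g$ as in \eqref{3.3},
\begin{align*}
\langle G_0y_0,(A-z)g\rangle&=\big(W^{-1}y_0,\wti BW^{-1}(A-z)g\big)=(y_0,g),\\
(y_1,(A-z)g)&=\langle(\cA-z)y_1,g\rangle,
\end{align*}
and the sum of these identities is \eqref{3.3}.
\end{proof}

\begin{lemma}\label{l3.3}
$(i)$ Let $\lambda\in\bbR\setminus\sigma_p(A)$, and suppose that $W(A-\lambda-i\varepsilon)^{-1}W$ converges in norm as $\varepsilon\downarrow0$. Then
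\begin{equation}\label{3.5}
\cG=\lim_{\varepsilon\downarrow0}(\cA-\lambda-i\varepsilon)^{-1}
\end{equation}
exists in $\cB(\sX,\sY^*)$ and is a fundamental solution at $\lambda$.\\[1mm]
$(ii)$ Let $\cO\subset\bbR$ be open, and let $WE_A(J)$ be Hilbert--Schmidt for every compact $J\subset\cO$. Then $(i)$ applies to almost every $\lambda\in\cO$.
\end{lemma}

\begin{proof}
$(i)$ Put $\zeta=\lambda+i\varepsilon$. The limit exists because
\[
(\cA-\zeta)^{-1}\big(y_0+(\cA-\lambda)y_1\big)=(A-\zeta)^{-1}(y_0+i\varepsilon y_1)+y_1.
\]
As $\lambda\notin\sigma_p(A)$, the operators $\varepsilon(A-\lambda\mp i\varepsilon)^{-1}$ tend strongly to zero, both in $\sH$ and in $\sH_2$. Hence $(\cA-\zeta)^{-1}(\cA-\lambda)f\to f$ for $f\in\sH$, which gives \eqref{3.2}, and
\[
\big((\cA-\zeta)^{-1}h,(A-\lambda)g\big)=\big\langle h,(A-\ol\zeta)^{-1}(A-\lambda)g\big\rangle\to\langle h,g\rangle,
\]
which gives \eqref{3.3}.\\[1mm]
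$(ii)$ We use the following theorem (\cite{BE67}, \cite[Theorem~6.1.9]{Ya92}): if $F$ is Hilbert--Schmidt, then $F(A-\lambda-i\varepsilon)^{-1}F^*$ converges in Hilbert--Schmidt norm for almost every $\lambda\in\bbR$. Take $F=WE_A(J)$ for a compact interval $J\subset\cO$. The remaining part $W(A-\zeta)^{-1}E_A(\bbR\setminus J)W$ is analytic across the interior of $J$. Countably many such interiors cover $\cO$, and $\sigma_p(A)$ is countable.
\end{proof}

We return to the coupling model. A weight $W$ is called {\it admissible} if
\begin{equation}\label{3.6}
\|\Upsilon g\|\leq C\big(\|Wg\|+\|WAg\|\big),\quad g\in\dom(A),
\end{equation}
that is, if $\Upsilon_0^*,\Upsilon_1^*\in\cB(\cH,\sX)$. The weight $W=I$ is always admissible.

\begin{theorem}\label{t3.4}
Assume Hypothesis~\ref{h2.1}.\\[1mm]
$(i)$ Let $W$ be admissible and $z\in\bbC$. There exist $\cG\in\cB(\sY,\sY^*)$ and $\cS,\cD\in\cB(\cH,\sY^*)$ such that
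\begin{equation}\label{3.7}
f=\cG(T-z)f+\cD[\Gamma_0f]-\cS[\Gamma_1f],\quad f\in\dom(T),\ (T-z)f\in\sY,
\end{equation}
if and only if \eqref{3.4} holds. In that case one may take any fundamental solution $\cG$ at $z$, together with $\cS=\cG\Upsilon_0^*$ and $\cD=\cG\Upsilon_1^*$.\\[1mm]
$(ii)$ Let $\cO\subset\bbR$ be open, and suppose that $\Upsilon E_A(J):\sH\to\cH^2$ is Hilbert--Schmidt for every compact $J\subset\cO$. Then there is an admissible weight, independent of $z$, for which \eqref{3.7} holds at every $z\in\rho(A)$ and at almost every $z=\lambda\in\cO$. In the latter case $\cG$ is given by \eqref{3.5}.
\end{theorem}

\begin{proof}
$(i)$ For $f\in\dom(A)$ the jumps vanish, so \eqref{3.7} implies \eqref{3.4}. Conversely, \eqref{3.4} and Lemma~\ref{l3.2} provide a fundamental solution. If $f$ is as in \eqref{3.7}, then by \eqref{2.2} and \eqref{3.6},
\[
(\cA-z)f=(T-z)f+\Upsilon_1^*[\Gamma_0f]-\Upsilon_0^*[\Gamma_1f]
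\]
is a sum of three elements of $\sX$. Now apply \eqref{3.2}.\\[1mm]
$(ii)$ Let $F=\Upsilon(A-i)^{-1}$, let $K$ be an injective self-adjoint Hilbert--Schmidt operator in $\sH$, and put $W=(F^*F+K^2)^{1/2}$. Then $\|Wg\|^2=\|Fg\|^2+\|Kg\|^2$. Thus $W$ is a weight, it is admissible since $\|\Upsilon g\|\leq\|W(A-i)g\|$, and $WE_A(J)$ is Hilbert--Schmidt for compact $J\subset\cO$. The claim follows from Lemma~\ref{l3.3} and $(i)$, as \eqref{3.4} is trivial for $z\in\rho(A)$.
\end{proof}

\begin{remark}\label{r3.5}
For $W=I$, condition \eqref{3.4} means $z\in\rho(A)$. Hypothesis~4.3 of \cite{BDGM} asks for $\cG\in\cB(\sH_{-2},\sH)$ with $\cG\cA f=f$ on $\dom(T)$. This gives $\|f\|\leq C\|Af\|$ on $\dom(A)$, and so it is equivalent to $0\in\rho(A)$. Hence \cite[Theorem~4.5]{BDGM} is the sufficiency part of Theorem~\ref{t3.4}\,$(i)$ for $W=I$ and $z=0$.
\end{remark}

The Hilbert--Schmidt condition is sharp, even if the weight may depend on the energy.

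\begin{theorem}\label{t3.6}
Let $s_1\geq s_2\geq\dots>0$ and $\sum_ks_k^2=\infty$. There is a coupling satisfying Hypothesis~\ref{h2.1} such that the $k$-th singular value of $\Upsilon E_A([0,1])$ is at most $s_k$, while \eqref{3.7} fails for every $z\in(0,1)$ and every admissible weight.
\end{theorem}

\begin{proof}
Put $b_k=\min\{s_k,1\}$, choose $\eta_k\downarrow0$ with $\sum_k\eta_kb_k^2=\infty$, and let $\mu_k$ be the fractional part of $\sum_{i\leq k}\eta_ib_i^2$. Every $\lambda\in(0,1)$ then satisfies
\begin{equation}\label{3.8}
|\mu_k-\lambda|\leq\eta_kb_k^2\quad\text{for infinitely many }k.
\end{equation}
Let $\kappa_k=(2-\mu_k)^{1/2}$ and $t_k=\mu_k+b_k^2/(2\kappa_k)$. Let $\cH=\ell^2$ with its standard basis $(\delta_k)$, and let $b,t$ be the diagonal operators with entries $b_k,t_k$. In $\sH_-=L^2(\bbR_-;\cH)$ and $\sH_+=L^2(\bbR_+;\cH)\oplus\cH$ define, for $f$ of class $H^2$ and $c\in\cH$,
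\begin{align*}
T_-f&=-f''+2f,&(\Gamma_0^-,\Gamma_1^-)f&=\big(f(0),-f'(0)\big),\\
T_+(f,c)&=\big(-f''+2f,\,tc+bf(0)\big),&(\Gamma_0^+,\Gamma_1^+)(f,c)&=\big(f(0),f'(0)-bc\big).
\end{align*}
Integration by parts gives \eqref{2.1}. The boundary maps are onto $\cH^2$ and have dense kernels, and $T_\pm\upharpoonright\ker(\Gamma_0^\pm)$ are self-adjoint. So these are quasi boundary triples, in fact ordinary ones \cite[Theorem~2.3]{BL07}. Their coupling is the self-adjoint operator associated with the closed semibounded form
\[
\|f'\|^2+2\|f\|^2+(tc,c)+2\Re(bc,f(0))\quad\text{on }H^1(\bbR;\cH)\oplus\cH.
\]

One has $A=\bigoplus_kA_k$, where $A_k$ has essential spectrum $[2,\infty)$. A number $\mu<2$ is an eigenvalue of $A_k$ exactly when $t_k=\mu+b_k^2/(2\sqrt{2-\mu})$, that is, when $\mu=\mu_k$. The eigenvector is $\psi_k=\big(-b_k(2\kappa_k)^{-1}e^{-\kappa_k|x|}\delta_k,\delta_k\big)$, and
\[
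1\leq\|\psi_k\|^2\leq2,\quad\Upsilon_0\psi_k=-\frac{b_k}{2\kappa_k}\delta_k,\quad\Upsilon_1\psi_k=-\frac{b_k}2\delta_k.
\]
This proves the bound on the singular values.

Suppose that \eqref{3.7} holds at $\lambda\in(0,1)$ for an admissible $W$. Then \eqref{3.4} holds, so $\lambda\neq\mu_k$ for all $k$, and there is a fundamental solution $\cG$. Since $\lambda\in\rho(A_k)$, the equation $(\cA-\lambda)f_k=\Upsilon_0^*\delta_k$ has a solution in the $k$-th summand of $\sH$. By the spectral theorem,
\[
f_k=-\frac{b_k}{2\kappa_k\|\psi_k\|^2(\mu_k-\lambda)}\,\psi_k+r_k,\quad\sup_k\|r_k\|<\infty.
\]
By \eqref{3.6}, $\|W\psi_k\|\geq c_0b_k$ with $c_0>0$ independent of $k$. Hence $\|Wf_k\|$ is unbounded by \eqref{3.8}. But $f_k=\cG\Upsilon_0^*\delta_k$ by \eqref{3.2}, and $\cG\Upsilon_0^*$ is bounded. This is a contradiction.
\end{proof}

\section{Schr\"odinger Operators on Noncompact Manifolds}\label{s4}

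For Schr\"odinger operators a weight as in Lemma~\ref{l3.3}\,$(ii)$ always exists. No completeness, curvature bound, or semiboundedness is needed.

\begin{hypothesis}\label{h4.1}
$M$ is a connected smooth Riemannian manifold without boundary, $V\in L^\infty_\loc(M)$ is real, $L=-\Delta+V$, and $A$ is a self-adjoint extension of $L\upharpoonright C_0^\infty(M)$ in $\sH=L^2(M)$.
\end{hypothesis}

Let $\sD_A=\dom(A)+L^2_\comp(M)$ be the space of functions that satisfy the conditions at infinity imposed by $A$. If $L$ is essentially self-adjoint on $C_0^\infty(M)$, then $\sD_A$ consists of all $f\in L^2(M)$ for which $Lf$ is square integrable outside some compact set.

\begin{definition}\label{d4.2}
A {\em Green operator} at $z\in\bbC$ is a continuous linear map $\cG:H^{-2}_\comp(M)\to L^2_\loc(M)$ such that $(L-z)\cG h=h$ for all $h$, and $\cG(L-z)f=f$ for all $f\in\sD_A$ for which $(L-z)f$ has compact support. The {\em exceptional set} $\Sigma(A)$ consists of those $z$ at which no Green operator exists.
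\end{definition}

\begin{lemma}\label{l4.3}
Assume Hypothesis~\ref{h4.1}. Let $W$ be multiplication by a bounded measurable function $w>0$ with $1/w$ locally bounded. Then every fundamental solution at $z$ restricts to a Green operator at $z$.
\end{lemma}

\begin{proof}
One has $\dom(A)\subset H^2_\loc(M)$, and the interior elliptic estimate gives
\[
\|\chi g\|_{H^2}\leq C_\chi\big(\|wg\|+\|wAg\|\big),\quad\chi\in C_0^\infty(M),\ g\in\dom(A).
\]
Hence $H^{-2}_\comp(M)\hookrightarrow\sX$. Clearly $\sY^*\hookrightarrow L^2_\loc(M)$. Taking $g\in C_0^\infty(M)$ in \eqref{3.3} gives $(L-z)\cG h=h$. For $f_0\in L^2_\comp(M)$, the functional $\cA f_0$ is the distribution $Lf_0\in H^{-2}_\comp(M)$. Thus $(\cA-z)f=(L-z)f\in\sX$ for $f$ as in Definition~\ref{d4.2}, and \eqref{3.2} applies.
\end{proof}

Let $\Omega_+\subset M$ be a Lipschitz domain with compact boundary $\cC$, and put $\Omega_-=M\setminus\ol{\Omega_+}$. Neither domain has to be relatively compact. If $f_\pm=f|_{\Omega_\pm}$ are of class $H^1$ near $\cC$ and $Lf_\pm\in L^2(\Omega_\pm)$, then the Dirichlet traces $\tau_D^\pm f_\pm\in H^{1/2}(\cC)$ and the outward Neumann traces $\tau_N^\pm f_\pm\in H^{-1/2}(\cC)$ exist \cite[Ch.~4]{Mc00}. With the sign conventions of \cite{BDGM} we write
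\[
Tf=(Lf_+,Lf_-)^\top,\quad[\Gamma_0f]=\tau_D^+f_+-\tau_D^-f_-,\quad[\Gamma_1f]=-\tau_N^+f_+-\tau_N^-f_-.
\]
The duals of $\tau_D^+$ and $\tau_N^+$, regarded as maps on $H^2_\loc(M)$, send $H^{-1/2}(\cC)$ and $L^2(\cC)$, respectively, into $H^{-2}_\comp(M)$.

\begin{theorem}\label{t4.4}
Assume Hypothesis~\ref{h4.1}.\\[1mm]
$(i)$ One has $\sigma_p(A)\subset\Sigma(A)\subset\sigma(A)$, and $\Sigma(A)$ has Lebesgue measure zero in $\bbR$. For almost every $\lambda\in\bbR$, the limit \eqref{3.5} defines a Green operator.\\[1mm]
$(ii)$ Let $\cG$ be a Green operator at $z\in\bbC\setminus\Sigma(A)$, and put $\cS=\cG(\tau_D^+)^*$ and $\cD=-\cG(\tau_N^+)^*$. If $f\in\sD_A$ is as above and $(T-z)f$ has compact support in $M$, then
\begin{equation}\label{4.1}
f=\cG(T-z)f+\cD[\Gamma_0f]-\cS[\Gamma_1f].
\end{equation}
\end{theorem}

\begin{proof}
$(i)$ An eigenfunction violates $\cG(L-z)f=f$, which gives the first inclusion. The second follows from Lemmas~\ref{l3.2} and \ref{l4.3} with $w=1$.

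Let $J\subset\bbR$ be compact and $\cK=\ran(E_A(J))$, so that $A\cK\subset\cK$. If $\cK\subset L^p_\loc(M)$ for some $p\in[2,\infty)$, then $\Delta u=Vu-Au\in L^p_\loc(M)$ for $u\in\cK$, and hence $\cK\subset W^{2,p}_\loc(M)$. Starting from $p=2$, finitely many applications of the Sobolev embedding give $\cK\subset C(M)$. By the closed graph theorem, $\sup_K|u|\leq C_K\|u\|$ for $u\in\cK$ and compact $K\subset M$. An orthonormal basis $(u_k)$ of $\cK$ therefore satisfies $\sum_k|u_k(x)|^2\leq C_K^2$ on $K$. Integrating over $K$ shows that $1_KE_A(J)$ is Hilbert--Schmidt.

Let $(K_j)$ be an exhaustion of $M$ by compact sets. Choose $\varepsilon_j>0$ with
\[
\varepsilon_j\big(1+\|1_{K_j}E_A([-j,j])\|_{\mathrm{HS}}\big)\leq2^{-j},
\]
and put $w=\sum_j\varepsilon_j1_{K_j}$. Then $w$ is as in Lemma~\ref{l4.3}, and $wE_A(J)$ is Hilbert--Schmidt for every compact $J$. Lemmas~\ref{l3.3} and \ref{l4.3} complete the proof of $(i)$.\\[1mm]
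$(ii)$ Green's second formula on $\Omega_\pm$ \cite[Theorem~4.4]{Mc00}, applied to $f_\pm$ and a function in $C_0^\infty(M)$, gives
\[
(L-z)f=(T-z)f-(\tau_N^+)^*[\Gamma_0f]-(\tau_D^+)^*[\Gamma_1f]
\]
in $H^{-2}_\comp(M)$. It remains to apply $\cG$.
\end{proof}

\begin{remark}\label{r4.5}
If $z\notin\Sigma(A)$, then for every compact $K\subset M$,
\begin{equation}\label{4.2}
\|u\|_{L^2(K)}\leq C_K\|(A-z)u\|,\quad u\in\dom(A),\ \supp((A-z)u)\subset K.
\end{equation}
The counterexamples in the next two sections violate \eqref{4.2}. They therefore exclude \eqref{4.1} for every interface, every continuous $\cG:L^2_\comp(M)\to L^2_\loc(M)$, and all linear maps $\cS,\cD$.
\end{remark}

\section{Potentials with Inverse Square Decay}\label{s5}

In this section $M=\bbR^n$ with $n\geq2$, the potential $V$ is real and bounded, and $\dom(A)=H^2(\bbR^n)$. We find the exact rate of decay that leaves only the eigenvalues in $\Sigma(A)$. Resonances at zero are allowed.

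\begin{theorem}\label{t5.1}
If $|V(x)|\leq C\langle x\rangle^{-2}$, then $\Sigma(A)=\sigma_p(A)$.
\end{theorem}

We use the usual passage to weighted spaces on a cylinder (cf.\ \cite{LM85}). Write $x=e^t\theta$ with $\theta\in S^{n-1}$, and put $v=|x|^{(n-2)/2}u$ and $Q=|x|^2V$. Then
\begin{equation}\label{5.1}
|x|^{(n+2)/2}(-\Delta+V)u=Pv,\quad P=P_0+Q,\quad P_0=-\partial_t^2+\Lambda^2,
\end{equation}
where $\Lambda$ acts on spherical harmonics of degree $\ell$ as multiplication by $a_\ell=\ell+(n-2)/2$. Let $\cL_\tau$ be the space with norm $\|e^{\tau t}v\|_{L^2(\bbR\times S^{n-1})}$. Then
\[
\|v\|_{\cL_1}=\|u\|,\quad\|Pv\|_{\cL_\tau}=\big\||x|^{\tau+1}(-\Delta+V)u\big\|.
\]

\begin{proof}[Proof of Theorem~\ref{t5.1}]
The negative spectrum of $A$ consists of eigenvalues. If $\lambda>0$ is not an eigenvalue, then $\langle x\rangle^{-1}(A-\lambda-i\varepsilon)^{-1}\langle x\rangle^{-1}$ converges in norm by Agmon's limiting absorption principle for short-range potentials \cite[Theorem~4.2]{Ag75}. So $\lambda\notin\Sigma(A)$ by Lemmas~\ref{l3.3} and \ref{l4.3}. It remains to treat $\lambda=0$ when $\ker(A)=\{0\}$.

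The function $Q$ is bounded. Fix $\tau\in a_0+\frac12+\bbN$ with $\tau>\max\{1,4\|Q\|_\infty\}$. Since
\[
\big|(\xi\pm i\tau)^2+a_\ell^2\big|\geq|\tau-a_\ell|(\tau+a_\ell)\geq\tau/2,\quad\xi\in\bbR,
\]
the Fourier transform in $t$ shows that for $F\in\cL_{\pm\tau}$ the equation $P_0v=F$ has exactly one distributional solution $v=R_\pm F$ in $\cL_{\pm\tau}$, and $\|R_\pm\|\leq2/\tau$. By a Neumann series, $Pv=F$ is also uniquely and boundedly solvable in each of the spaces $\cL_{\pm\tau}$.

Let $\cZ=\cL_\tau+\cL_{-\tau}$, with the norm $\|e^{-\tau|t|}v\|_{L^2}$. The operator $R=R_-1_{t>0}+R_+1_{t<0}$ is a right inverse of $P_0$ on $\cZ$, of norm at most $4/\tau$. Hence $I+RQ$ maps $\cK=\{d\in\cZ\,|\,Pd=0\}$ injectively into the kernel of $P_0$ in $\cZ$. That kernel involves only the degrees $\ell$ with $a_\ell<\tau$. Thus $\dim(\cK)<\infty$.

We claim that \eqref{3.4} holds with $z=0$ and $W=\langle x\rangle^{-\tau-1}$. Otherwise there are $u_k\in H^2(\bbR^n)$ with $\|Wu_k\|=1$ and $\|W^{-1}Au_k\|\to0$. This sequence is bounded in $H^2_\loc$, so we may assume that it converges in $H^1_\loc$. Let $\chi$ be smooth, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$, and let $v_k$ correspond to $\chi u_k$. The functions $F_k=Pv_k$ converge in $\cL_\tau$. They are supported in $t\geq0$, so they also converge in $\cL_{-\tau}$. Since $v_k\in\cL_{-\tau}$, it follows that $(v_k)$ converges in $\cL_{-\tau}$. The solutions $w_k\in\cL_\tau$ of $Pw_k=F_k$ converge in $\cL_\tau$. Hence $d_k=v_k-w_k$ converges in $\cZ$. Moreover, $d_k$ lies in the finite-dimensional space $\{d\in\cK\,|\,1_{t>0}d\in\cL_1\}$, and so $1_{t>0}d_k$ converges in $\cL_1$. Therefore $v_k=1_{t>0}(w_k+d_k)$ converges in $\cL_1$.

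We conclude that $u_k\to u$ in $L^2(\bbR^n)$ for some $u$. Then $Au=0$ and $\|Wu\|=1$, a contradiction. Lemmas~\ref{l3.2} and \ref{l4.3} now give $0\notin\Sigma(A)$.
\end{proof}

\begin{theorem}\label{t5.2}
Let $\vartheta:[0,\infty)\to[1,\infty)$ satisfy $\vartheta(r)\to\infty$ as $r\to\infty$. There is a bounded radial $V$ with $|V(x)|\leq\vartheta(|x|)\langle x\rangle^{-2}$ such that $0\in\Sigma(A)\setminus\sigma_p(A)$.
\end{theorem}

The proof perturbs an eigenvalue of infinite multiplicity. That such an eigenvalue is a stable obstruction to limiting absorption was observed by Azamov \cite[Theorem~4.3]{Az}.

\begin{proof}
We may assume that $\vartheta(r)\leq1+r$.

{\it Step 1: an infinite-dimensional kernel.} Start with $Q=0$. Suppose that before stage $j$ we have a real function $Q(t)$, bounded together with all its derivatives, degrees $\ell_1<\dots<\ell_{j-1}$, and real solutions $v_i=O(e^{-2|t|})$ of
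\[
-v_i''+(a_{\ell_i}^2+Q)v_i=0,\quad i<j.
\]
Choose a larger degree $\ell_j$ such that $b=a_{\ell_j}>3+\|Q\|_\infty$. The interval $[b-1,b+1]$ is forward invariant for $p'=b^2+Q-p^2$, so some solution $p$ stays in it on all of $\bbR$. Put $\varphi(t)=\exp\int_0^tp$ and $I(t)=\int_{-\infty}^t\varphi^2$. For $\gamma>0$ define
\[
\wti Q=Q-2\big(\log(1+\gamma I)\big)'',\quad\wti v_j=\frac{\varphi}{1+\gamma I},\quad\wti v_i=v_i-\gamma\wti v_j\int_{-\infty}^t\varphi v_i,\quad i<j.
\]
These are the double commutation formulas (see \cite{GT96}). Differentiation shows that $-\wti v_i''+(a_{\ell_i}^2+\wti Q)\wti v_i=0$ for all $i\leq j$.

The function $\zeta=I'/I$ takes values in $[2b-2,2b+2]$ and satisfies $\zeta'=2p\zeta-\zeta^2$. Hence all its derivatives are bounded. With $y=\gamma I/(1+\gamma I)$ one has $(\log(1+\gamma I))'=y\zeta$ and $y'=y(1-y)\zeta$. Also $\varphi(s)\leq e^{-(b-1)(t-s)}\varphi(t)$ for $s\leq t$. It follows that $\wti v_j=O(e^{-2|t|})$ and that
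\begin{equation}\label{5.2}
\big|\partial_t^k(\wti Q-Q)\big|\leq C_ky,\quad|\wti v_i-v_i|\leq Cye^{-2|t|},\quad k\geq0,\ i<j,
\end{equation}
with constants independent of $\gamma$. Now $y\leq\min\{1,\gamma I\}$, $I(t)=O(e^{4t})$ as $t\to-\infty$, and $\vartheta(e^t)\to\infty$ as $t\to\infty$. So for small $\gamma$,
\[
\big|\partial_t^k(\wti Q-Q)\big|\leq2^{-j-1}\vartheta(e^t)\frac{e^{2t}}{1+e^{2t}},\quad\|e^t(\wti v_i-v_i)\|_{L^2(\bbR)}\leq2^{-j-1},
\]
for $k\leq j$ and $i<j$. Normalize $\wti v_j$ by $\|e^t\wti v_j\|_{L^2(\bbR)}=1$ and pass to the next stage.

The potentials $|x|^{-2}Q(\log|x|)$ converge uniformly to a potential $V_0$ with $|V_0|\leq\frac12\vartheta\langle x\rangle^{-2}$. Let $Y_i$ be a normalized spherical harmonic of degree $\ell_i$. At each stage, $|x|^{1-n/2}v_i(\log|x|)Y_i$ is a square integrable zero energy solution on $\bbR^n\setminus\{0\}$ by \eqref{5.1}. It is $O(|x|^{3-n/2})$ at the origin, so the singularity there is removable. As $j\to\infty$ these solutions converge in $L^2(\bbR^n)$ to nonzero functions $u_i\in\ker(-\Delta+V_0)$, $i\in\bbN$.

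{\it Step 2: removing the kernel.} Let $\chi\geq0$ be a nonzero smooth radial function supported in the unit ball, let $A_\varepsilon=-\Delta+V_0+\varepsilon\chi$, and put $K=\{|x|\leq2\}$. By uniqueness for the radial equations, no $u_i$ vanishes on $K$. After rescaling, $(u_i)$ is orthonormal in $L^2(K)$. It is bounded in $H^2$ of the unit ball, so $\chi u_i\to0$ in $L^2$ by Rellich's theorem. Since $A_\varepsilon u_i=\varepsilon\chi u_i$, estimate \eqref{4.2} fails, and $0\in\Sigma(A_\varepsilon)$ for every real $\varepsilon$.

If $0\neq u\in\ker(A_\varepsilon)$, then $\chi^{1/2}u\neq0$, again by uniqueness for the radial equations. If also $u'\in\ker(A_{\varepsilon'})$ with $\varepsilon'\neq\varepsilon$, then $(\chi u,u')=0$. By separability, $0\in\sigma_p(A_\varepsilon)$ for at most countably many $\varepsilon$. Any other $\varepsilon\in(0,1/4)$ gives the required $V=V_0+\varepsilon\chi$.
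\end{proof}

\begin{remark}
The potential $V_0$ satisfies $|\partial^\alpha V_0(x)|\leq C_\alpha\vartheta(|x|)|x|^{-2-|\alpha|}$ for $|x|\geq1$ and all $\alpha$, and zero is an eigenvalue of $-\Delta+V_0$ of infinite multiplicity. Whether this can occur for decay slower than $|x|^{-2}$ is mentioned as unknown in \cite[Sect.~4.1]{SW}.
\end{remark}

\section{Prescribed Sets of Exceptional Energies}\label{s6}

In this final section we show that the words ``almost every'' in Theorem~\ref{t4.4} cannot be improved.

\begin{theorem}\label{t6.1}
Let $N\subset\bbR$ have Lebesgue measure zero.\\[1mm]
$(i)$ For every $n\geq2$ there is a real $V\in C^\infty(\bbR^n)$ such that $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\bbR^n)$ and its closure $A$ satisfies $N\subset\Sigma(A)$.\\[1mm]
$(ii)$ If $n\geq3$ and $N$ is bounded, then $V$ can be chosen bounded.
\end{theorem}

Since $\sigma_p(A)$ is countable, $\Sigma(A)\setminus\sigma_p(A)$ can thus have Hausdorff dimension one and be residual in an interval, even for a bounded smooth potential. We do not know whether $V$ can be chosen bounded when $n=2$ or when $N$ is unbounded.

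The potential will have the form $V(x)=q(x_1)+V'(x')$ with $x'\in\bbR^{n-1}$. Eigenvalues of the transversal operator shift pieces of $N$ into separate energy windows, and $q$ is built to have a large resolvent on the shifted pieces. The first lemma supplies $q$.

\begin{lemma}\label{l6.2}
There is $\delta>0$ with the following property. Let $\omega$ be a positive measure on $(-\infty,0)$ with $\int e^{\mu^2}d\omega(\mu)\leq\delta$. Then there is a real even $q\in C^\infty(\bbR)$ such that $H=-d^2/dx^2+q$ is essentially self-adjoint on $C_0^\infty(\bbR)$, and the spectral measure of $g_0=2^{-1/2}1_{[-1,1]}$ with respect to $H$ equals $\omega$ on $(-\infty,0)$. If $\omega$ has bounded support, then $q$ is bounded.
\end{lemma}

\begin{proof}
We use the Gelfand--Levitan theorem \cite{GL51}, \cite[Ch.~I]{LG64} in the following form. Let $\varrho_0$ be the image of the measure $(2/\pi)\,dk$ on $(0,\infty)$ under $k\mapsto k^2$. Let $\varrho$ be a positive measure on $\bbR$ whose support contains an interval. Suppose that
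\[
\Phi(x)=\int\cos(\sqrt\mu\,x)\,d(\varrho-\varrho_0)(\mu)
\]
converges absolutely for all $x$, is smooth, and satisfies $\Phi(0)=0$. Put $F(x,y)=\frac12(\Phi(x+y)+\Phi(x-y))$. Then
\[
K(x,y)+F(x,y)+\int_0^xK(x,t)F(t,y)\,dt=0,\quad0\leq y\leq x,
\]
has a unique solution, which is smooth. With $q(x)=2\frac d{dx}K(x,x)$, the function
\[
\varphi(x,\mu)=\cos(\sqrt\mu\,x)+\int_0^xK(x,t)\cos(\sqrt\mu\,t)\,dt
\]
solves $-\varphi''+q\varphi=\mu\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$. Finally, $U:f\mapsto\int_0^\infty f\varphi\,dx$ extends to an isometry of $L^2(0,\infty)$ into $L^2(\varrho)$.

{\it Step 1: the potential.} Put $s(\mu)=\sin(\sqrt\mu)/\sqrt\mu$, so that $s\geq1$ on $(-\infty,0)$. Let $d\sigma=s^{-2}d\omega$ and $\Psi(x)=\int\cosh(|\mu|^{1/2}x)\,d\sigma(\mu)$. This is an even entire function, and $\Psi\leq C\delta$ on $[-3,3]$. Fix a real even $\chi\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Then $\chi\Psi=\int_0^\infty a(k)\cos(k\,\cdot\,)\,dk$ with a real Schwartz function $a$, and $|a|\leq1/\pi$ if $\delta$ is small. Let $\varrho$ be the sum of $\sigma$ and the image of $(2/\pi-a(k))\,dk$ under $k\mapsto k^2$.

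Then $\Phi=(1-\chi)\Psi$ vanishes on $[-2,2]$. Hence $K(x,\cdot)=0$ and $q(x)=0$ for $x\leq1$, so the even extension of $q$ is smooth. Moreover, $U1_{[0,1]}=s$.

{\it Step 2: self-adjointness.} Since $K$ is a Volterra kernel, the closed space $\ran(U)$ contains the cosine transforms of all compactly supported $L^2$ functions. It therefore contains
\[
e^{-t\mu}=(\pi t)^{-1/2}\int_0^\infty e^{-x^2/4t}\cos(\sqrt\mu\,x)\,dx,\quad t>0.
\]
Indeed, the truncated integrals converge in $L^2(\varrho)$, by Plancherel's theorem on $\mu>0$ and by dominated convergence on $\mu<0$. These exponentials are total in $L^2(\varrho)$, by uniqueness for the two-sided Laplace transform. So $U$ is unitary. The operator $U^{-1}\mu U$ is then a self-adjoint realization of $-d^2/dx^2+q$ on $(0,\infty)$, with Neumann condition at $0$ and nonempty essential spectrum. This excludes the limit circle case at infinity. Thus $H$ is essentially self-adjoint, and its even part is unitarily equivalent to $U^{-1}\mu U$. The spectral measure of $g_0$ is $s^2d\varrho$, which equals $\omega$ on $(-\infty,0)$.

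{\it Step 3: boundedness.} Let $\omega$ have bounded support. Then the even part of $H$ is bounded below, and so is the odd part, whose resolvent differs from it by rank one. Put $E_0=\inf\sigma(H)$. We follow the trace formula method of \cite{GS96}. Let $\psi_\pm$ be the Weyl solutions at $\pm\infty$, let $m_\pm(x,z)=\pm\psi_\pm'(x,z)/\psi_\pm(x,z)$, and let $G(x,z)=-1/(m_++m_-)$ be the diagonal Green's function. At $x=0$ one has $m_+=m_-=-1/m$, where, with $\kappa=\sqrt{-z}$,
\[
m(z)=\int\frac{d\varrho(\mu)}{\mu-z}=\frac1\kappa+\int\frac{d\sigma(\mu)}{\mu+\kappa^2}-\frac1\kappa\int_0^\infty e^{-\kappa t}(\chi\Psi)(t)\,dt.
\]
Since $\Psi'(0)=0$, the last two terms are $\pm\Psi(0)\kappa^{-2}+O(|\kappa|^{-4})$ as $|\kappa|\to\infty$ with $\Re(\kappa)\geq0$. Hence $m(\lambda+i0)=i\lambda^{-1/2}+O(\lambda^{-2})$ as $\lambda\to\infty$.

At $z=\lambda+i0$ with $\lambda>0$, the points $m_+$ and $-\ol{m_-}$ of the upper half-plane move under the same real M\"obius transformations as $x$ varies. So their pseudohyperbolic distance $|m_++\ol{m_-}|/|m_++m_-|$ does not depend on $x$. Put $\xi(x,\lambda)=\pi^{-1}\arg G(x,\lambda+i0)\in[0,1]$. Then, uniformly in $x$,
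\begin{equation}\label{6.1}
|1-2\xi|\leq|\cos(\pi\xi)|\leq\frac{|m_++\ol{m_-}|}{|m_++m_-|}=\frac{|\Re(m(\lambda+i0))|}{|m(\lambda+i0)|}=O(\lambda^{-3/2}).
\end{equation}
The function $\log(2\sqrt{E_0-z}\,G(x,z))$ has bounded imaginary part in the upper half-plane, with boundary values $\pi(\xi-\frac12)1_{\lambda>E_0}$. Up to a constant it thus equals $\int_{E_0}^\infty(\xi-\frac12)(\lambda-z)^{-1}d\lambda$. For every smooth $q$ in the limit point case, the high-energy expansion of $m_\pm$ (see \cite{CG01}) gives
\[
2\sqrt{-z}\,G(x,z)=1+q(x)/(2z)+o(1/|z|),\quad z\to i\infty.
\]
Comparing the coefficients of $1/z$ yields $q(x)=E_0+\int_{E_0}^\infty(1-2\xi(x,\lambda))\,d\lambda$. By \eqref{6.1}, $q$ is bounded.
\end{proof}

Next, let $V'$ be smooth and real, and let $H'=-\Delta+V'$ be essentially self-adjoint on $C_0^\infty(\bbR^{n-1})$. Write $P_\nu=E_{H'}(\{\nu\})$. Let $J_j\subset(-\infty,-1)$, $j\in\bbN$, be bounded open intervals such that
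\begin{equation}\label{6.2}
\dist\big(J_j,Z\setminus\ol{J_j}\big)>0,\quad\text{where }Z=[0,\infty)\cup\bigcup_{i\in\bbN}\ol{J_i}.
\end{equation}
Fix a compact set $K'\subset\bbR^{n-1}$. A {\it $j$-mode} is a pair $(\nu,e)$, with $\nu\in\bbR$ and $e\in L^2(K')$, such that $P_\nu e\neq0$ and the spectral measure of $e-P_\nu e$ is supported at a positive distance from the set $\nu+J_j-Z$.

\begin{lemma}\label{l6.3}
Let $N$ be a null set. Suppose there are finite nonempty sets $F_j$ of $j$-modes such that each $\lambda\in N$ lies in $\bigcup_{(\nu,e)\in F_j}(\nu+J_j)$ for all large $j$. Then there is $q\in C^\infty(\bbR)$ such that $V(x)=q(x_1)+V'(x')$ has the properties in Theorem~\ref{t6.1}\,$(i)$. If $\bigcup_jJ_j$ is bounded, then $q$ is bounded.
\end{lemma}

\begin{proof}
Normalize all vectors $e$. Let $c_j>0$ be the minimum of $\|P_\nu e\|^2$ over $F_j$. Let $d_j>0$ be a lower bound for the distance in \eqref{6.2} and for the distances occurring in the definition of the modes in $F_j$. Put $M_j=(j+1/d_j)/c_j$, and choose $\varepsilon_j>0$ with
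\begin{equation}\label{6.3}
M_j\,(\#F_j)\,\varepsilon_j\sup_{\mu\in J_j}e^{\mu^2}\leq2^{-j}\delta.
\end{equation}
Since $N$ is null, there is a sequence of open intervals of finite total length that covers each point of $N$ infinitely often. Cut a tail of this sequence into consecutive finite blocks, the $j$-th of total length at most $\varepsilon_j$, and let $U_j$ be the union of the $j$-th block. Each $\lambda\in N$ lies in infinitely many $U_j$.

Let $[\alpha_1,\beta_1],\dots,[\alpha_r,\beta_r]$ be the components of the closure of the open set
\[
\wti U_j=\bigcup_{(\nu,e)\in F_j}(U_j-\nu)\cap J_j.
\]
The product $\prod_i(\zeta-\alpha_i)/(\zeta-\beta_i)$ is negative on $\wti U_j$, and its residues are positive with sum $\sum_i(\beta_i-\alpha_i)$. (This is the rational function behind Boole's classical identity.) Hence
\[
\int\frac{d\omega_j(\mu)}{\mu-\zeta}=M_j\bigg(1-\prod_{i=1}^r\frac{\zeta-\alpha_i}{\zeta-\beta_i}\bigg)
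\]
defines a positive measure $\omega_j$ on $\{\beta_1,\dots,\beta_r\}\subset\ol{J_j}$, of mass at most $M_j(\#F_j)\varepsilon_j$, and
\begin{equation}\label{6.4}
\int\frac{d\omega_j(\mu)}{\mu-\zeta}>M_j,\quad\zeta\in\wti U_j.
\end{equation}
By \eqref{6.3}, Lemma~\ref{l6.2} applies to $\omega=\sum_j\omega_j$. It gives $q$ and $H$, with $q$ bounded if $\bigcup_jJ_j$ is bounded. The operator $H\otimes I+I\otimes H'$ is essentially self-adjoint on $C_0^\infty(\bbR)\otimes C_0^\infty(\bbR^{n-1})$. So $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\bbR^n)$, with the same closure $A$.

Let $\lambda\in N$. For infinitely many $j$ there is $(\nu,e)\in F_j$ with $\lambda-\nu\in\wti U_j$. The unit vector $f=g_0\otimes e$ is supported in $K=[-1,1]\times K'$. Its joint spectral measure for the pair $H,H'$ is a product measure in variables $(\mu,\nu')$, and it is carried by $Z\times\bbR$. On $\ol{J_j}\times\{\nu\}$ this measure equals $\|P_\nu e\|^2\omega_j$, which has finitely many atoms, none of them at $\mu=\lambda-\nu$. Elsewhere $|\mu+\nu'-\lambda|\geq d_j$ almost everywhere. The spectral theorem therefore gives $u\in\dom(A)$ with $(A-\lambda)u=f$, and by \eqref{6.4},
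\[
\|u\|_{L^2(K)}\geq(f,u)\geq c_jM_j-1/d_j=j.
\]
As $K$ does not depend on $j$, estimate \eqref{4.2} fails at $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t6.1}]
In both cases we verify the assumptions of Lemma~\ref{l6.3}.\\[1mm]
$(i)$ Let $V'(x')=|x'|^2$, so that $\sigma(H')=\{n-1,n+1,\dots\}$. Fix a nonzero $e_0\in C_0^\infty(\bbR^{n-1})$. Finite sums of eigenfunctions of $H'$ are real analytic, so $P_\nu e_0\neq0$ for infinitely many $\nu$. Choose such eigenvalues $\nu_j$ with $\nu_1\geq10$ and $\nu_{j+1}\geq10\nu_j$. The intervals $J_j=(-j,j)-\nu_j$ satisfy \eqref{6.2}, and
\begin{equation}\label{6.5}
\nu_j+J_j-Z\subset(-\infty,j)\cup\bigcup_{i\in\bbN}(\nu_i-i-j,\nu_i+i+j).
\end{equation}
Let $B$ be the set of $\nu\in\sigma(H')$ with $|\nu-\nu_i|\leq3i$ for some $i$. Then $\sum_{\nu\in B}\nu^{-1/2}<\infty$. Define
\[
e_j=\prod_{\nu\in B,\ \nu>\nu_j}\cos\Big(\frac\pi2\sqrt{H'/\nu}\Big)\prod_{\nu\in\sigma(H'),\ \nu<\nu_j}(H'-\nu)\,e_0.
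\]
The partial products of the cosines are contractions and converge on every eigenspace, so they converge strongly. By finite propagation speed, $\cos(t\sqrt{H'})$ enlarges supports by at most $|t|$. Hence all $e_j$ are supported in one compact set $K'$, namely within distance $\frac\pi2\sum_{\nu\in B}\nu^{-1/2}$ of $\supp(e_0)$.

At the eigenvalue $\nu_j$ all the cosines are positive, and so is their product, since $\sum_{\nu\in B}1/\nu<\infty$. Thus $P_{\nu_j}e_j\neq0$. Any other $\nu'$ with $P_{\nu'}e_j\neq0$ satisfies $\nu'>\nu_j+3j$ and $|\nu'-\nu_i|>3i$ for all $i$. It is therefore at distance at least $1$ from the right-hand side of \eqref{6.5}. So $(\nu_j,e_j)$ is a $j$-mode. Since $\nu_j+J_j=(-j,j)$, one can take $F_j=\{(\nu_j,e_j)\}$.\\[1mm]
$(ii)$ We use the following facts about $-\Delta+\cos|x'|$ in dimension $n-1\geq2$ \cite{HHK87}, \cite{HHHK91}. Its spectrum is a half-line that contains every bounded spectral gap of the Mathieu operator $-d^2/dr^2+\cos r$, and such gaps exist. Its restriction to the sector belonging to a fixed spherical harmonic has only discrete spectrum in a gap. Consequently, the eigenvalues of all the sectors together are dense in the gap.

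Let $N\subset[-R,R]$. Rescaling to $c^2\cos(c|x'|)$ makes a given gap as long as we wish. After adding a large constant, we obtain a bounded smooth radial $V'$ and a number $\beta\geq1$ such that the gap contains $[\beta-R-3,\beta+R+3]$ and $\inf\sigma(H')>R+1$. Put
\[
J_j=\big(-\beta-2\cdot4^{-j},-\beta-4^{-j}\big).
\]
These intervals satisfy \eqref{6.2}, and their union is bounded. Let $K'$ be the closed unit ball.

Let $\nu\in[\beta-R-1,\beta+R+1]$ be an eigenvalue of some sector, with eigenfunction $\psi$ in that sector. Then
\[
\nu+J_j-Z\subset[\nu-1,\nu+1]\cup(-\infty,R+1].
\]
Let $\chi\geq0$ be a nonzero smooth radial function supported in $K'$. Uniqueness for the radial equation gives $(\chi\psi,\psi)>0$. Let $p$ be a polynomial with $p(\nu)\neq0$ that vanishes at the finitely many other eigenvalues of this sector in $[\nu-2,\nu+2]$. Then $(\nu,p(H')(\chi\psi))$ is a $j$-mode for every $j$. By density, for each $j$ the open intervals $\nu+J_j$ obtained in this way cover $[-R,R]$. A finite subcover gives $F_j$.
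\end{proof}

\end{document}
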